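\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\Inv{\operatorname{Inv}}
\def\St{\operatorname{St}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{conclusion}{Conclusion}

\title{Standardness of graded graphs without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Vershik, if the levels of a graded graph are uniformly compact in the internal metric, then its ergodic central measures are all standard and form a compact set. We show that, up to a change of approximation, the exact condition for standardness is separability. For a graph without finite tail classes, a set of ergodic measures can be made standard simultaneously if and only if it is separable in some lower semicontinuous metric of Kantorovich type on the simplex of central measures. This characterizes the simplices of standard graphs. They include all simplices with $\sigma$-compact boundary, but not the Poulsen simplex, which answers Vershik's question on rarefactions. For a fixed graph, we give a necessary and sufficient condition for the conclusion of Vershik's theorem.
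\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to find the exact scope of the method of the internal metric, which A.~M.~Vershik \cite{V13,V14} proposed for describing the ergodic central measures of a graded graph. This metric is defined on the levels of the graph by iterating the Kantorovich construction. A measure is \emph{standard} if its distribution on the $n$th level concentrates near one vertex, and a graph is standard if all its ergodic central measures are. The main theorem of \cite{V14} assumes that the levels are uniformly compact. It asserts that the graph is then standard, that the simplex of central measures is a Bauer simplex on which the internal and weak topologies agree, and that the ergodic measures are the limits of regular sequences of vertices. The same paper asks for a description of the standard projective limits of simplices (Problem~2 there), and whether there is a graph that cannot be made standard by omitting levels (Section~5.1 there).

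For one measure at a time the situation is well understood. There are Vershik's standardness criterion and lacunary isomorphism theorem \cite{V94,ES,V17}, and the theory of the $\epsilon$-entropy of iterated metrics \cite{VG}. Janvresse, Laurent, and de la Rue \cite{JLR} proved that real-valued monotonic Markov chains with trivial tail are standard. For all measures of a general graph at once, the results known to us rest on compactness. In \cite{V15} the compactness of the limit simplex in the internal metric is taken as the definition of a standard graph, and a lacunarization theorem is stated to the effect that it can be achieved by omitting levels. We keep the definition of \cite{V14}. Theorem~\ref{rare} below shows that, for the limit metric of Section~3, such compactness can be achieved exactly when the simplex is a Bauer simplex.

Section~2 fixes the notation. In Section~3 we show that the internal metric always yields what we call a \emph{transport metric} on the simplex of central measures. We also show that, for standard measures, the agreement of the two topologies and the parametrization by Cauchy sequences need no hypothesis. In Section~4 uniform compactness is replaced by a strictly weaker condition that is necessary and sufficient for the conclusion of Vershik's theorem. The main result is Theorem~\ref{main} in Section~5: {\it if a graph has no finite tail classes, then a set of its ergodic measures becomes standard in an equivalent graph if and only if this set is separable in some transport metric}. Equivalent graphs have the same path space, tail relation, and AF-algebra. Thus the applicability of the method to an AF-algebra without finite-dimensional representations depends only on its simplex of traces, and we obtain an exact description of the simplices of standard graphs.

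Section~6 shows where the limits lie. {\it A graph whose simplex is the Poulsen simplex is never standard.} In particular, no rarefaction makes the graph of unordered pairs standard. The Poulsen simplex is not the only obstruction, and no Borel condition on the matrices of a graph characterizes either its standardness or the separability property above. Finally, the main theorem fails if finite tail classes are allowed, and it fails if equivalence is replaced by rarefaction.

\section{Basic notions}

\subsection{Graded graphs and their equivalence}

A \emph{graph} $\Gamma$ has finite levels $\Gamma_0=\{\emptyset\},\Gamma_1,\dots$ and finitely many edges, possibly multiple, between consecutive levels. Every vertex has an outgoing edge, and every vertex except $\emptyset$ has an incoming one. Let $\dim(u,v)$ be the number of paths from $u$ to $v$, and put $\dim v=\dim(\emptyset,v)$. Two infinite paths lie in the same \emph{tail class} if they eventually coincide. The probability measures on the path space that are invariant under this relation are called \emph{central}; they form a simplex $\Inv(\Gamma)$.

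We call $\Gamma$ \emph{aperiodic} if all its tail classes are infinite. Since $\dim$ does not decrease along paths, K\"onig's lemma shows that this is equivalent to $\min_{v\in\Gamma_n}\dim v\to\infty$.

A \emph{rarefaction} of $\Gamma$ keeps a subsequence of levels, starting with $\Gamma_0$, and takes the paths between them as new edges. Two graphs are \emph{equivalent} if they are connected by a finite chain of isomorphisms, rarefactions, and inverse operations. These operations preserve the path space and the tail relation, so we identify the central measures of equivalent graphs.

\subsection{Projective limits of simplices}

Let $\Sigma_n$ be the simplex of probability measures on $\Gamma_n$. We identify vertices with delta measures and put $\|\alpha-\beta\|=\frac12\sum_v|\alpha(v)-\beta(v)|$. For $m\le n$, the affine projection $p_{n,m}\colon\Sigma_n\to\Sigma_m$ is given by
$$(p_{n,m}v)(u)=\frac{\dim u\cdot\dim(u,v)}{\dim v}.$$
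Then $\Inv(\Gamma)=\varprojlim\Sigma_n$. Doubling all edges makes a graph aperiodic and does not change the projections.

We will also consider arbitrary \emph{projective systems}: finite sets $\Gamma_n$ with $|\Gamma_0|=1$, and any affine maps $p_{n,n-1}\colon\Sigma_n\to\Sigma_{n-1}$. Sections~3 and~4 apply to all of them. The limit is denoted by $K$, its points by $\mu=(\mu_n)$, and the set of its extreme points (ergodic measures) by $E$. Topological terms refer to the weak topology unless a metric is named. One calls $K$ a \emph{Bauer simplex} if $E$ is closed, and the \emph{Poulsen simplex} if $E$ is dense and $K$ is not a point.

We use the following classical facts (see \cite[Section~2]{V14}, \cite[Section~3]{V15}). The limit $K$ is a metrizable Choquet simplex, so every $\mu\in K$ is the barycenter of a unique probability measure $\pi_\mu$ on $E$. Every $\mu$ defines a Markov chain $(X_n)$ such that $X_n$ has law $\mu_n$ and the law of $X_m$ given $X_n,X_{n+1},\dots$ is $p_{n,m}X_n$. Its tail $\sigma$-field is trivial if and only if $\mu\in E$.

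Consider the continuous functions
$$s_{n,m}(\mu)=\sum_{v\in\Gamma_n}\mu_n(v)\,\|p_{n,m}v-\mu_m\|.$$
By convexity they do not increase with $n$, and by the reverse martingale theorem they tend to zero on $E$. Decomposing $\mu$ into ergodic measures, we get
\begin{equation}\label{s}
s_{n,m}(\mu)\downarrow s_m(\mu):=\int_E\|\omega_m-\mu_m\|\,d\pi_\mu(\omega)\qquad(n\to\infty).
\end{equation}
Hence the functions $s_m$ are upper semicontinuous. They do not decrease with $m$, so $E=\bigcap_{m\ge1}\{s_m<1/m\}$.

\section{The internal metric and transport metrics}

\subsection{The metric on the levels}

A semimetric $d$ on a finite set extends to probability measures by the Kantorovich formula $d(\alpha,\beta)=\min\sum\psi(u,v)d(u,v)$, where $\psi$ ranges over the couplings of $\alpha$ and $\beta$. The extension is a jointly convex semimetric, and $d(v,\beta)=\sum_u\beta(u)d(v,u)$. The discrete metric extends to $\|\alpha-\beta\|$.

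\begin{definition}
The internal metrics $\rho_n$ on $\Gamma_n$, and hence on $\Sigma_n$, are given by $\rho_0=0$ and
$$\rho_n(u,v)=\rho_{n-1}(p_{n,n-1}u,\,p_{n,n-1}v)+2^{-n},\qquad u\ne v.$$
\end{definition}

For $\alpha,\beta\in\Sigma_n$ and $m\le n$, the definition and convexity give
\begin{equation}\label{mono}
\begin{gathered}
2^{-n}\|\alpha-\beta\|\le\rho_n(\alpha,\beta)\le\|\alpha-\beta\|,\\
\rho_m(p_{n,m}\alpha,p_{n,m}\beta)\le\rho_n(\alpha,\beta).
\end{gathered}
\end{equation}

\begin{remark}\label{compare}{\rm
In \cite{V14} the term $2^{-n}$ is absent, and distinct vertices are assumed to have distinct projections. Let $\rho^k_n$, $n\ge k$, be the semimetrics obtained without this term from the discrete metric on $\Gamma_k$. By induction,
$$2^{-k}\rho^k_n\le\rho_n\le\rho^k_n+2^{-k}-2^{-n}.$$
Under the assumption of \cite{V14}, the metric used there is bi-Lipschitz equivalent to $\rho_n^k$ for each large $k$, with constants independent of $n$. So it gives the same notions of standardness and uniform compactness as $\rho_n$. Without this assumption, standardness for $\rho_n$ means standardness for every choice of the initial level.}
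\end{remark}

\subsection{The metric on the limit simplex}

\begin{definition}
A transport metric on a metrizable Choquet simplex $K$ is a bounded metric $W$ that is lower semicontinuous on $K\times K$ and satisfies
\begin{equation}\label{transport}
W(\mu,\nu)=\inf_\gamma\int_{E\times E}W\,d\gamma,
\end{equation}
where $\gamma$ ranges over the couplings of $\pi_\mu$ and $\pi_\nu$. We call $K$ a Kantorovich simplex if $E$ is separable in some transport metric.
\end{definition}

The definition involves no approximation of $K$. A transport metric need not induce the weak topology. The model example is Ornstein's metric $\bar d$ on stationary processes; identities of the form \eqref{transport} were studied by Zaev \cite{Z}.

The \emph{internal metric on $K$} (cf.\ \cite{V15}) is
$$R(\mu,\nu)=\lim_n\rho_n(\mu_n,\nu_n)=\sup_n\rho_n(\mu_n,\nu_n).$$

\begin{statement}\label{R}
For every projective system, $R$ is a complete transport metric, and convergence in $R$ implies weak convergence.
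\end{statement}

\begin{proof}
As a supremum of continuous functions, $R$ is lower semicontinuous. By \eqref{mono} it is a metric, and every $R$-Cauchy sequence converges weakly. By semicontinuity the sequence then converges in $R$ to the same limit.

The inequality $\le$ in \eqref{transport} follows from convexity. For the converse, fix $n$ and let $(X,Y)$ be an optimal coupling of $\mu_n$ and $\nu_n$. Adjoin random points $\omega,\omega'\in E$ so that $(\omega,X)$ has the law $\pi_\mu(d\omega)\,\omega_n(dX)$ and $(\omega',Y)$ has the law $\pi_\nu(d\omega')\,\omega'_n(dY)$. The law $\gamma_n$ of $(\omega,\omega')$ couples $\pi_\mu$ and $\pi_\nu$. For $m\le n$, \eqref{mono} gives
$$\int\rho_m(\omega_m,\omega'_m)\,d\gamma_n\le R(\mu,\nu)+\int s_{n,m}\,d\pi_\mu+\int s_{n,m}\,d\pi_\nu .$$
The last two terms vanish as $n\to\infty$. So a weak limit point $\gamma$ of the $\gamma_n$ on $K\times K$ is a coupling with $\int\rho_m(\omega_m,\omega'_m)\,d\gamma\le R(\mu,\nu)$ for all $m$. It remains to let $m\to\infty$.
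\end{proof}

\subsection{Standard measures}

\begin{definition}[\cite{V14}]
A point $\mu\in K$ is standard if there are vertices $v_n\in\Gamma_n$ with $\rho_n(v_n,\mu_n)\to0$. Such a sequence $(v_n)$ is called regular, with limit $\mu$. A system or a graph is standard if all points of $E$ are standard.
\end{definition}

Let $\St$ be the set of standard points. Put
$$D_n(\mu,\nu)=\sum_{u,v\in\Gamma_n}\mu_n(u)\nu_n(v)\rho_n(u,v).$$
We have $D_n\le D_{n-1}+2^{-n}$, so the continuous functions $D_n+2^{-n}$ decrease to a limit $D$. This limit is upper semicontinuous, symmetric, and affine in each variable. Clearly,
\begin{equation}\label{D}
R\le D,\qquad |D(\mu,\nu)-D(\mu,\nu')|\le R(\nu,\nu').
\end{equation}
Put $\Delta(\mu)=D(\mu,\mu)$. The number $D_n(\mu,\mu)$ lies between $\min_v\rho_n(v,\mu_n)$ and twice this minimum, so $\St=\{\Delta=0\}$.

We call a sequence $v_n\in\Gamma_n$ a \emph{Cauchy sequence} if $\sup_{l\ge n}\rho_n(v_n,p_{l,n}v_l)\to0$. Here different levels are compared by projecting, whereas \cite{V14} sums distances along chains.

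\begin{theorem}\label{st}
The following holds for every projective system.
\begin{enumerate}
\item If $\omega\in\St$, then $R(\omega,\cdot)=D(\omega,\cdot)$, and this function is affine and weakly continuous on $K$.
\item The set $\St$ lies in $E$ and is complete in $R$. The internal and weak topologies agree on it; in particular, it is separable in $R$.
\item A sequence of vertices is regular if and only if it is a Cauchy sequence. Thus $(\St,R)$ is the space of Cauchy sequences with the distance $\lim_n\rho_n(u_n,v_n)$, sequences at distance zero being identified.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{D}, $R(\omega,\nu)\le D(\omega,\nu)\le\Delta(\omega)+R(\omega,\nu)$. So the two functions coincide. One of them is lower semicontinuous, and the other is upper semicontinuous and affine.

2. A standard point $\omega$ is the only zero of the nonnegative affine function $R(\omega,\cdot)$, so it is extreme. By \eqref{D}, $|\Delta(\mu)-\Delta(\nu)|\le2R(\mu,\nu)$, so $\St$ is closed in the complete space $(K,R)$. The topologies agree by part~1 and Proposition~\ref{R}.

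3. If $(v_n)$ is regular with limit $\mu$, then \eqref{mono} gives
$$\rho_n(v_n,p_{l,n}v_l)\le\rho_n(v_n,\mu_n)+\rho_l(\mu_l,v_l).$$
Conversely, let $(v_n)$ be a Cauchy sequence. Along a subsequence of indices $l$, the points $p_{l,n}v_l$ converge for each $n$ to some $\mu_n$. Then $\mu=(\mu_n)\in K$ and $\rho_n(v_n,\mu_n)\to0$.
\end{proof}

\section{Standardness and compactness}

\subsection{A zero--one law}

The next lemma concerns a single measure and belongs to the circle of ideas of \cite{V94,ES,VG}.

\begin{lemma}\label{zero}
Let $\omega\in E$, and let $(X_n)$, $(Y_n)$ be independent copies of its Markov chain. Then $\rho_n(X_n,Y_n)\to\Delta(\omega)$ almost surely. Consequently, $\omega$ is standard if and only if, for every $\epsilon>0$, the largest $\omega_n$-measure of a ball of radius $\epsilon$ in $\Gamma_n$ does not tend to zero.
\end{lemma}

\begin{proof}
Let $\mathfrak A_n=\sigma(X_l,Y_l:l\ge n)$ and $Z_n=\rho_n(X_n,Y_n)+2^{-n}$. The independent coupling costs at least as much as the optimal one, so $\mathbb E(Z_{n-1}\mid\mathfrak A_n)\ge Z_n$. This bounded reverse submartingale converges almost surely. The $\sigma$-field $\bigcap\mathfrak A_n$ is trivial, since for bounded $f,g$ the expectation $\mathbb E(f(X)g(Y)\mid\mathfrak A_n)$ is a product of two factors converging to constants. So the limit is the constant $\lim\mathbb EZ_n=\Delta(\omega)$.

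If balls of radius $\epsilon$ and measure at least $\delta>0$ occur infinitely often, then $\mathbb P(\rho_n(X_n,Y_n)\le2\epsilon)\ge\delta^2$ infinitely often, whence $\Delta(\omega)\le2\epsilon$. The converse follows from Markov's inequality.
\end{proof}

\subsection{The exact form of the compactness theorem}

The levels are \emph{uniformly compact} if, for every $\epsilon>0$, they can be covered by a bounded number of balls of radius $\epsilon$. It turns out to be enough to cover a small portion of the mass on infinitely many levels.

\begin{theorem}\label{compact}
The following conditions on a projective system are equivalent.
\begin{enumerate}
\item[\rm(a)] The system is standard, and $K$ is a Bauer simplex.
\item[\rm(b)] For every $\epsilon>0$ there is $N$ such that, for infinitely many $n$, some union $U_n$ of at most $N$ balls of radius $\epsilon$ in $\Gamma_n$ satisfies $\mu_n(U_n)\ge1/N$ for all $\mu\in K$.
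\end{enumerate}
If they hold, then $R$ induces the weak topology on $K$, and $E$ is the set of limits of regular sequences.
\end{theorem}

\begin{proof}
Assume (b). The system is standard by Lemma~\ref{zero}. Fix $\epsilon$ and the corresponding $N$, and take $N+1$ ergodic measures $\omega^i$ with regular sequences $(v^i_n)$. Along the levels given by (b), the distance from $v_n^i$ to $U_n$ is at most $N\rho_n(v_n^i,\omega^i_n)\to0$. By the pigeonhole principle, $R(\omega^i,\omega^j)\le2\epsilon$ for some $i\ne j$. So $(E,R)$ is totally bounded. It is complete by Theorem~\ref{st}, hence compact, and (a) follows.

Assume (a). By Theorem~\ref{st}, $(E,R)$ is compact. Choose an $\epsilon/4$-net $\omega^1,\dots,\omega^N$ in it, with $N\ge2$, and regular sequences $(v_n^i)$. For large $n$, every $\omega\in E$ satisfies $\rho_n(v_n^i,\omega_n)\le\epsilon/2$ for some $i$. Then the $\epsilon$-balls around $v_n^1,\dots,v_n^N$ carry at least half of $\omega_n$. Integration against $\pi_\mu$ gives (b).

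Finally, by \eqref{transport}, $(K,R)$ is the space of probability measures on the compact space $(E,R)$ with the Kantorovich metric. So it is compact, and its identity map onto $K$ with the weak topology is a homeomorphism.
\end{proof}

Condition (b) does not require knowing $K$ in advance. Indeed, the sets $p_{l,n}\Sigma_l$ decrease to the projection of $K$, so
$$\min_{\mu\in K}\mu_n(U)=\lim_{l\to\infty}\min_{w\in\Gamma_l}(p_{l,n}w)(U).$$

It is strictly weaker than uniform compactness. Let $\Gamma_n$, $n\ge1$, consist of $a$, $b$, and points $x_t$ with $\max(1,n/2)<t\le n$. Let $p_{n,n-1}$ send $x_n$ to $(a+b)/2$ and every other vertex to its namesake. Then $K$ is the segment $[a,b]$, and (b) holds. However, for $s<t$,
$$\rho_n(x_s,x_t)\ge\rho_{t-1}\bigl(x_s,\tfrac{a+b}2\bigr)\ge\tfrac12\rho_{t-1}(a,b)\ge\tfrac14 .$$

\subsection{Rarefactions}

From now on, primes mark the metrics and functions of a new system.

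\begin{theorem}\label{rare}
If $E$ is $\sigma$-compact, then some rarefaction is standard. Moreover, the following conditions are equivalent:
{\rm(a)} $K$ is a Bauer simplex;
{\rm(b)} some rarefaction has uniformly compact levels;
{\rm(c)} $K$ is compact in the internal metric of some rarefaction.
\end{theorem}

\begin{proof}
For the first claim we carry out Vershik's lacunary argument uniformly on compact sets. Let $E$ be an increasing union of compact sets $E_j$. By \eqref{s} and Dini's theorem, there are $0=n_0<n_1<\dots$ with $s_{n_{j+1},n_j}\le2^{-j}$ on $E_j$. In the corresponding rarefaction, $D'_{j+1}(\omega,\omega)\le3\cdot2^{-j}$ for $\omega\in E_j$. So it is standard.

(a)$\Rightarrow$(b). In this construction, take $n_{j+1}$ so large that, in addition, the projection of each $v\in\Gamma_{n_{j+1}}$ lies within $2^{-j}$ of $\mu^v_{n_j}$ for some $\mu^v\in K$. Then $\rho'_{j+1}(u,v)\le R'(\mu^u,\mu^v)+3\cdot2^{-j}$. The space $(K,R')$ is compact by Theorem~\ref{compact}, which gives (b).

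(b)$\Rightarrow$(c) follows from Theorem~\ref{compact}.

(c)$\Rightarrow$(a). By compactness, $R'$ induces the weak topology. If ergodic measures $\omega^j$ converge to $\mu$, then $\int R'(\omega^j,\cdot)\,d\pi_\mu=R'(\omega^j,\mu)\to0$ by \eqref{transport}. Hence $\iint R'\,d\pi_\mu\,d\pi_\mu=0$, and $\mu$ is ergodic.
\end{proof}

\section{Standardness and separability}

To go beyond $\sigma$-compact sets we need more than rarefactions. A rarefaction keeps one level out of many. We will keep a \emph{random} level, and the path itself will supply the randomness.

\subsection{Averaging over levels}

The first lemma is a version of Mazur's classical argument on convex combinations.

\begin{lemma}\label{mazur}
Let $Z$ be a compact metrizable space. Let $g_n\colon Z\to[0,1]$ be continuous, and let $\Phi$ be bounded and lower semicontinuous, with $\limsup g_n\le\Phi$ pointwise. Then for all $\epsilon>0$ and $n_0$ there are $n_1,\dots,n_r\ge n_0$, not necessarily distinct, such that $\frac1r\sum_i g_{n_i}\le\Phi+\epsilon$ on $Z$.
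\end{lemma}

\begin{proof}
The sets $\{\lambda:\int(g_n-\Phi)\,d\lambda<\epsilon/2\}$, $n\ge n_0$, are open in the compact space of probability measures on $Z$. By Fatou's lemma they cover it. Take a finite subcover, indexed by $J$. The vectors $(\int(g_n-\Phi)\,d\lambda)_{n\in J}$ form a convex set disjoint from $[\epsilon/2,\infty)^J$. A separating hyperplane gives a probability vector $(t_n)$ with $\sum t_n\int(g_n-\Phi)\,d\lambda\le\epsilon/2$ for all $\lambda$. Apply this to delta measures, and approximate $(t_n)$ by a rational probability vector.
\end{proof}

\begin{lemma}\label{insert}
Let $\Gamma$ be aperiodic, let $n_1,\dots,n_r>m$, and let $\epsilon>0$. Then, for some $m'>\max n_i$, the levels strictly between $\Gamma_m$ and $\Gamma_{m'}$ can be replaced by one level $V\subset\bigsqcup_i\{i\}\times\Gamma_{n_i}$ so that:
\begin{enumerate}
\item the paths from $\Gamma_m$ to $\Gamma_{m'}$ correspond bijectively to the two-edge paths through $V$ with the same endpoints;
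\item the projection of $(i,v)\in V$ to $\Sigma_m$ is $p_{n_i,m}v$;
\item the projection $q$ of $\Sigma_{m'}$ to the new level satisfies, for all $\alpha\in\Sigma_{m'}$,
$$\Bigl\|q\alpha-\frac1r\sum_i\delta_i\otimes p_{m',n_i}\alpha\Bigr\|\le\epsilon.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\max n_i<m'$. For each $z\in\Gamma_M$ and $w\in\Gamma_{m'}$, color the paths from $z$ to $w$ with $r$ colors so that the number $N_i(z,w)$ of paths of color $i$ differs from $\dim(z,w)/r$ by at most $1$. As the edges from $u\in\Gamma_m$ to $(i,v)$, take the paths from $u$ to $v$. As the edges from $(i,v)$ to $w$, take the paths from $v$ to $w$ whose part above level $M$ has color $i$. Discard the pairs $(i,v)$ without outgoing edges.

Properties 1 and 2 are clear, and $\dim(\emptyset,(i,v))=\dim v$. Further,
$$(qw)(i,v)=\sum_{z\in\Gamma_M}\frac{\dim v\cdot\dim(v,z)\cdot N_i(z,w)}{\dim w}.$$
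Replacing $N_i(z,w)$ by $\dim(z,w)/r$ gives $\frac1r(p_{m',n_i}w)(v)$. The sum of the errors over $i$ and $v$ is at most $r\sum_{z\in\Gamma_M}\dim z/\dim w$. By aperiodicity, this is less than $\epsilon$ for all $w$ when $m'$ is large.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Gamma$ be an aperiodic graph, and let $B$ be any set of its ergodic central measures. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] There is a graph equivalent to $\Gamma$ in which all measures from $B$ are standard.
\item[\rm(b)] The set $B$ is separable in some transport metric on $\Inv(\Gamma)$.
\end{enumerate}
In particular, $\Gamma$ is equivalent to a standard graph if and only if $\Inv(\Gamma)$ is a Kantorovich simplex.
\end{theorem}

\begin{proof}
If (a) holds, then the internal metric of the new graph satisfies (b), by Proposition~\ref{R} and Theorem~\ref{st}.

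Conversely, let $W$ be a transport metric, and let $\omega^1,\omega^2,\dots\in B$ be $W$-dense in $B$. We will construct an equivalent graph $\Gamma'$ in which all $\omega^j$ are standard and whose internal metric is uniformly continuous with respect to $W$.

We choose numbers $0=m_0<m_1<\dots$ and insert a level $V_k$ between $\Gamma_{m_{k-1}}$ and $\Gamma_{m_k}$ by Lemma~\ref{insert}. Let $q_k$ be the projection of $\Sigma_{m_k}$ to this level. Put $V_0=\Gamma_0$ and $q_0=\mathrm{id}$. Let $\Gamma'$ be the rarefaction of the resulting graph to the levels $V_0,V_1,\dots$. It is equivalent to $\Gamma$, and a measure $\mu\in K$ has coordinates $\mu'_k=q_k\mu_{m_k}$ in it.

Write $R'_k(\mu,\nu)=\rho'_k(\mu'_k,\nu'_k)$. This is a continuous semimetric on $K$, determined by the first $k$ steps of the construction. The compact set $\{R'_k\ge2^{-k}\}$ misses the diagonal, so the lower semicontinuous function $W$ is bounded away from zero on it. Hence after the $k$th step we can fix $C_k>0$ with $R'_k\le C_kW+2^{-k}$. We will ensure that
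\begin{equation}\label{ind}
R'_k\le C_jW+9\cdot2^{-j}-8\cdot2^{-k}\qquad\text{for all }j\le k .
\end{equation}
For $j=k$ this is just the choice of $C_k$.

Suppose that $k$ steps have been made and \eqref{ind} holds. Put $m=m_k$ and $\epsilon=2^{-k}$. Let $\Phi$ be the minimum over $j\le k$ of the right-hand sides of \eqref{ind}. It is bounded and lower semicontinuous on $K\times K$. For $u\in\Gamma_n$ and $v\in\Gamma_l$ with $n,l>m$, put
$$d(u,v)=\rho'_k(q_kp_{n,m}u,\;q_kp_{l,m}v).$$
This is a semimetric, and $d(u,v)\le\|p_{n,m}u-p_{l,m}v\|\le1$. The Kantorovich distance $g_n(\mu,\nu)=d(\mu_n,\nu_n)$ is a continuous function on $K\times K$.

If $\gamma$ couples $\pi_\mu$ and $\pi_\nu$, then $\int\omega_n\otimes\eta_n\,d\gamma(\omega,\eta)$ couples $\mu_n$ and $\nu_n$. Therefore
$$g_n(\mu,\nu)\le\int\bigl(s_{n,m}(\omega)+R'_k(\omega,\eta)+s_{n,m}(\eta)\bigr)\,d\gamma(\omega,\eta).$$
Let $n\to\infty$, and use \eqref{ind} together with the identity \eqref{transport} for $W$. We obtain
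$$\limsup_n g_n(\mu,\nu)\le\inf_\gamma\int R'_k\,d\gamma\le\Phi(\mu,\nu).$$
By Lemma~\ref{mazur} there are $n_1,\dots,n_r>m$ such that
\begin{equation}\label{choice}
\frac1r\sum_i g_{n_i}\le\Phi+\epsilon\ \text{ on }K\times K,\qquad s_{n_i,m}(\omega^j)\le\epsilon\ \text{ for }i\le r,\ j\le k.
\end{equation}
Apply Lemma~\ref{insert} to these numbers and to $\epsilon$. This defines $m_{k+1}$, $V_{k+1}$, and $q_{k+1}$.

Regard $d$ as a semimetric on $\bigsqcup_i\{i\}\times\Gamma_{n_i}$. On $V_{k+1}$ we have $\rho'_{k+1}\le d+\epsilon/2$. The measure $\mu'_{k+1}$ lies within $\epsilon$ of $\frac1r\sum_i\delta_i\otimes\mu_{n_i}$, and similarly for $\nu$. Coupling these two averages with equal indices $i$, we get
$$R'_{k+1}\le\frac1r\sum_i g_{n_i}+2\epsilon+\frac\epsilon2\le\Phi+4\epsilon.$$
This is \eqref{ind} for $k+1$ and $j\le k$, so the induction continues. The second part of \eqref{choice} gives, in the same way,
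$$D'_{k+1}(\omega^j,\omega^j)\le\frac2r\sum_i s_{n_i,m}(\omega^j)+2\epsilon+\frac\epsilon2\le5\cdot2^{-k},\qquad j\le k.$$

Thus every $\omega^j$ is standard in $\Gamma'$. Letting $k\to\infty$ in \eqref{ind}, we get $R'\le C_jW+9\cdot2^{-j}$ for all $j$. So the measures $\omega^j$ are dense in $B$ for the metric $R'$ as well. By Theorem~\ref{st} the set of standard measures is $R'$-closed, so it contains $B$.
\end{proof}

\begin{corollary}\label{simplices}
For a nonempty metrizable Choquet simplex $K$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $K$ is the limit of a standard projective system.
\item[\rm(b)] $K$ is the limit of a system in whose internal metric $E$ is separable.
\item[\rm(c)] $K$ is a Kantorovich simplex.
\item[\rm(d)] Every aperiodic graph with simplex $K$ is equivalent to a standard graph.
\item[\rm(e)] $K$ is the simplex of central measures of a standard graph.
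\end{enumerate}
They hold whenever $E$ is $\sigma$-compact, and they pass to closed faces.
\end{corollary}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) follow from Theorem~\ref{st}, Proposition~\ref{R}, and Theorem~\ref{main}. Every nonempty metrizable Choquet simplex is the trace simplex of a unital AF-algebra \cite{Bl}, that is, the simplex of central measures of a graph. Doubling the edges makes this graph aperiodic, so (d)$\Rightarrow$(e). The implication (e)$\Rightarrow$(a) is trivial. The claim on $\sigma$-compact $E$ follows from Theorem~\ref{rare}. Finally, the restriction of a transport metric to a closed face is a transport metric.
\end{proof}

\begin{conclusion}
If the ergodic measures of an aperiodic graph are separable in the internal metric, or in any other transport metric, then in a suitable equivalent graph they are parametrized, together with their weak topology, by the Cauchy sequences of vertices. If they are separable in no transport metric, then no approximation of the simplex gives such a parametrization.
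\end{conclusion}

\section{Comments and examples}

\subsection{The Poulsen simplex}

Suppose that $M\ge2$ standard measures are at mutual distances greater than $c$. Since $D=R$ on standard measures, their mean $\nu$ satisfies
\begin{equation}\label{mean}
\Delta(\nu)>(1-1/M)\,c .
\end{equation}
Conversely, such families are found near mixtures.

\begin{lemma}\label{equi}
Let $\mu$ be a finite convex combination of standard measures with $\Delta(\mu)>c$. Given $M$ sequences of standard measures converging to $\mu$, one can pick a term from each of them, arbitrarily far along, so that the mutual $R$-distances of the chosen terms exceed $c$.
\end{lemma}

\begin{proof}
By Theorem~\ref{st}, $D(\mu,\cdot)$ is a finite combination of continuous functions. So every standard $\omega$ close enough to $\mu$ satisfies $R(\omega,\mu)=D(\mu,\omega)>c$. For each such $\omega$, we have $R(\omega,\cdot)>c$ in a neighborhood of $\mu$. Hence the terms can be chosen one after another.
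\end{proof}

\begin{theorem}\label{poulsen}
If the limit of a projective system is the Poulsen simplex, then the nonstandard ergodic measures are dense in it. Consequently, no closed face of a Kantorovich simplex is the Poulsen simplex.
\end{theorem}

\begin{proof}
Suppose that all ergodic measures in a nonempty convex open set $U\subset K$ are standard. Let $H\subset U$ be the set of those finite convex combinations $\mu$ of them for which $\Delta(\mu)>c$. Since $U$ contains two distinct ergodic measures, we can fix $c>0$ so that $H$ is nonempty. By upper semicontinuity, $\Delta\ge c$ on the closure $\overline H$.

Let $\mu\in H$ and $m\ge1$. Choose $c'<\Delta(\mu)$ and $M$ with $(1-1/M)c'>c$. Since $E$ is dense, Lemma~\ref{equi} gives $M$ ergodic measures in $U$, as close to $\mu$ as we wish, at mutual distances greater than $c'$. Their mean $\nu$ is close to $\mu$ and lies in $H$ by \eqref{mean}. By \eqref{s}, it satisfies $s_m(\nu)<1/m$ if they are close enough to $\mu$.

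So each open set $\{s_m<1/m\}$ meets $\overline H$ in a dense subset. By Baire's theorem, $E\cap\overline H$ is dense in $\overline H$. Thus $U$ contains an ergodic measure with $\Delta\ge c$, a contradiction. The last claim follows from Corollary~\ref{simplices}.
\end{proof}

In the \emph{graph of unordered pairs}, $\Gamma_1$ has two vertices and $\Gamma_{n+1}$ consists of all pairs $\{u,v\}$ of vertices of $\Gamma_n$, repetitions allowed. A pair receives one edge from each of its two members.

\begin{corollary}
No graph equivalent to the graph of unordered pairs is standard. In particular, none of its rarefactions is standard.
\end{corollary}

\begin{proof}
For every vertex $v$, the vertices $v,\{v,v\},\{\{v,v\},\{v,v\}\},\dots$ are the coordinates of an extreme point of $K$. The projections of the vertices of $\Gamma_{n+j}$ to $\Sigma_n$ are all the probability vectors with denominator $2^j$. So $K$ is the Poulsen simplex.
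\end{proof}

\begin{remark}{\rm
By Theorem~\ref{compact}, a graph with $\liminf|\Gamma_n|<\infty$ is standard. No weaker bound on the sizes of the levels suffices. Indeed, given positive integers $N_n\to\infty$, repeat the levels of a nonstandard graph, joining the copies by identity matrices, so that $|\Gamma_n|\le N_n$ for all $n$. By Remark~\ref{compare}, the graph remains nonstandard.}
\end{remark}

\subsection{Graphs with delays}

The remaining two examples come from one construction. Call the uniform measure on a finite tail class a \emph{finite measure}, and call the cardinality of the class its \emph{size}. Its coordinates are eventually vertices, so it is standard in every equivalent graph.

Let $G$ be a graph without multiple edges that has a unique central measure, and assume that this measure is uniform on each level. A \emph{schedule of length $k$} is an integer-valued function $\tau$ on $G_0\cup\dots\cup G_k$, with $\tau(\emptyset)=0$, whose values on each level exceed all its values on the previous levels. Fix a nonempty family of \emph{permitted} schedules that is closed under restriction. An infinite schedule is permitted if all its restrictions are.

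A \emph{cell} is either $\emptyset$, born at time $0$, or a triple $[\tau,v,t]$, born at time $t$. Here $\tau$ is a permitted schedule of some length $k$, $v\in G_{k+1}$, and $t>\max\tau$. If $\tau$ is defined at $u\in G_j$, $j\ge1$, write
$$u^\tau=[\,\tau|_{G_0\cup\dots\cup G_{j-1}},\,u,\,\tau(u)\,],$$
and put $\emptyset^\tau=\emptyset$. The $n$th level of the \emph{delayed graph} $\Gamma$ is the finite set of cells born at times $\le n$. Each cell of $\Gamma_{n-1}$ is joined to itself in $\Gamma_n$. A newborn cell $[\tau,v,n]$ is joined to the cells $u^\tau\in\Gamma_{n-1}$, where $u$ runs over the predecessors of $v$ in $G$.

The paths that eventually stay in a cell $[\tau,v,t]$ form a finite tail class of size $\dim v$. We denote the corresponding finite measure by the same symbol as the cell. Any other path determines an infinite permitted schedule $\tau$, which depends only on its tail class. The paths with a given $\tau$ correspond bijectively to the paths of $G$, with the same tail relation. So they carry exactly one central measure $\omega^\tau$. Thus the ergodic measures of $\Gamma$ are the cells and the measures $\omega^\tau$.

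We have
\begin{equation}\label{limits}
\lim_{t\to\infty}[\tau,v,t]=\sum_{u\prec v}\frac{\dim u}{\dim v}\,u^\tau,\qquad
\lim_{k\to\infty}\frac1{|G_k|}\sum_{u\in G_k}u^\tau=\omega^\tau,
\end{equation}
where $u\prec v$ means that $u$ is a predecessor of $v$. Indeed, the measure under the limit sign agrees with the right-hand side at level $t-1$ in the first case, and at level $\max_{G_k}\tau$ in the second.

\subsection{There is no Borel criterion}

We regard a graph as a sequence of integer matrices, with the product topology.

\begin{theorem}\label{borel}
Neither the standard graphs nor the graphs with a Kantorovich simplex form a Borel set. There is a simplex without Poulsen closed faces that is not a Kantorovich simplex.
\end{theorem}

\begin{proof}
Let $|G_k|=2^k$, with all possible edges between consecutive levels, and fix vertices $g_k\in G_k$. Let $\mathcal T$ be a nonempty tree of finite sequences of nonnegative integers. Permit a schedule of length $k$ if the $2$-adic valuations of $\tau(g_1),\dots,\tau(g_k)$ form a sequence from $\mathcal T$. The delayed graph $\Gamma$ depends continuously on $\mathcal T$. If $\mathcal T$ has no infinite branch, then all ergodic measures are finite, so $\Gamma$ is standard.

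Let $\mathcal T$ have an infinite branch, and suppose that $\Inv(\Gamma)$ is the limit of a standard system, with functions $R'$ and $\Delta'$. We construct a schedule $\tau$ along this branch so that the measures $u^\tau$, $u\in G_k$, are at mutual $R'$-distances greater than $c_k$, where $c_{k+1}=(1-2^{-k})c_k$. For $k=1$, any times with the required valuation and a small $c_1>0$ will do. Given the first $k$ levels, the mean $\nu^k$ of these measures has $\Delta'(\nu^k)>c_{k+1}$ by \eqref{mean}. By \eqref{limits}, $[\tau,v,t]\to\nu^k$ for each $v\in G_{k+1}$. Let $t$ run over the integers with the required valuation; Lemma~\ref{equi} then supplies the next level of $\tau$. Now $\nu^k\to\omega^\tau$, so $\Delta'(\omega^\tau)\ge\lim c_k>0$, a contradiction. By Corollary~\ref{simplices}, $\Inv(\Gamma)$ is not a Kantorovich simplex.

The trees without infinite branches do not form a Borel set \cite[Section~27.A]{Ke}, which proves the first claim. All ergodic measures of $\Gamma$ have rational coordinates, so $E$ contains no arcs. The extreme boundary of the Poulsen simplex is arcwise connected \cite{LOS}, which proves the second claim.
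\end{proof}

\subsection{The hypotheses of the main theorem cannot be removed}

A finite tail class cannot supply the randomness used in Lemma~\ref{insert}. The next lemma expresses the resulting loss.

\begin{lemma}\label{async}
In an arbitrary graph, let $a\ne b$ and $\tilde a\ne\tilde b$ be finite measures of size $h$. Let $x^t,y^t$ be finite measures of size $2h$ that converge to $\mu=(a+b)/2$ and $\nu=(\tilde a+\tilde b)/2$, respectively. Then for every $\epsilon>0$ there are arbitrarily large $t,t'$ with $|t-t'|\le1$ and $R(x^t,y^{t'})>D(\mu,\nu)-\epsilon$.
\end{lemma}

\begin{proof}
Take $m$ so large that $a_m\ne b_m$ and $\tilde a_m\ne\tilde b_m$ are vertices of dimension $h$, and $D_m(\mu,\nu)>D(\mu,\nu)-\epsilon$. The coordinates of $x^t_m$ are multiples of $1/(2h)$, so $x^t_m=\mu_m$ for large $t$. Then the class of $x^t$ consists of all paths to $a_m$ followed by one tail, and all paths to $b_m$ followed by another.

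Let $\theta(x^t)$ be the first level at which these tails have a common vertex. The class is closed under changes of initial segments and contains no third tail. Hence $x^t_n$ is a vertex for $n\ge\theta(x^t)$, while for $m\le n<\theta(x^t)$ it is the half-sum of two vertices projecting to $a_m$ and $b_m$. The same holds for $y^t$.

Since $x^t\to\mu$, we have $\theta(x^t)\to\infty$. So the equalities $\theta(x^t)=\theta(y^t)=\theta(x^{t+1})$ cannot hold for all large $t$. This gives arbitrarily large $t,t'$ with $|t-t'|\le1$ and, say, $n=\theta(x^t)<\theta(y^{t'})$. As $x^t_n$ is a vertex, \eqref{mono} yields
$$R(x^t,y^{t'})\ge\rho_n(x^t_n,y^{t'}_n)\ge\tfrac12\rho_m(\mu_m,\tilde a_m)+\tfrac12\rho_m(\mu_m,\tilde b_m)=D_m(\mu,\nu).$$
The other case is symmetric.
\end{proof}

\begin{theorem}\label{sharp}
There is a graph with a Kantorovich simplex that is not equivalent to any standard graph. There is an aperiodic graph that is equivalent to a standard graph but has no standard rarefaction. There is a Kantorovich simplex whose extreme boundary is not $\sigma$-compact.
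\end{theorem}

\begin{proof}
It suffices to prove the first claim. The second then follows by doubling the edges and applying Theorem~\ref{main}, and the third follows from Theorem~\ref{rare}.

\medskip
{\bf 1.} \emph{The graph.} Put $L_k=k4^k$. After $G_0$, the graph $G$ consists of blocks numbered $k=1,2,\dots$. Block $k$ begins with the level $A_k=\{0,1\}^{L_k}$, each vertex of which is joined to all vertices of the preceding level. Then come the levels $\{1,\dots,2^k\}\times\{0,1\}^j$ for $j=L_k-1,\dots,0$. The predecessors of $(i,w)$ are $(i,w0)$ and $(i,w1)$; if $|w|=L_k$, then $(i,w)$ stands for $w\in A_k$. All vertices of one level have the same dimension, and $G$ has a unique central measure, uniform on each level.

A schedule is permitted if, wherever it is defined, $\tau\ge4^{L_k}$ on $A_k$ and $|\tau(i,w)-\tau(i',w)|\le1$ within each block. Let $\Gamma$ be the delayed graph.

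\medskip
{\bf 2.} \emph{No equivalent graph $\Gamma'$ is standard.} We construct a permitted schedule such that the measures $w^\tau$, $w\in A_k$, are at mutual $R'$-distances greater than $c_k$, where $c_{k+1}=(1-2^{-k})^2c_k$. For $k=1$, take any permitted times and a small $c_1>0$.

Suppose that $\tau$ is defined up to $A_k$. Assign a pair of distinct indices $\{i,i'\}$ to each of the next $L_k$ levels, so that every pair is used at least $k$ times. On each of these levels we will have
\begin{align*}
R'((i,w)^\tau,(i',w')^\tau)&>c_k&&\text{if }w\ne w',\\
R'((i,w)^\tau,(i',w)^\tau)&>(1-2^{-r})c_k&&\text{if $\{i,i'\}$ has been used $r\ge1$ times.}
\end{align*}
By \eqref{transport}, the distance between two mixtures is at least the least distance between their components. So, by \eqref{limits} and lower semicontinuity, these inequalities pass from one level to the next whenever the new times are large enough.

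It remains to gain on the pair $\{i,i'\}$ assigned to the new level. Suppose that it has been used $r\ge0$ times before, and fix $w$. Let $\mu$ and $\nu$ be the limits of $[\tau,(i,w),t]$ and $[\tau,(i',w),t]$. The number $D'(\mu,\nu)$ is the average of four distances, so
$$D'(\mu,\nu)>\tfrac12c_k+\tfrac12(1-2^{-r})c_k=(1-2^{-r-1})c_k.$$
Lemma~\ref{async}, applied in $\Gamma'$, gives large times $t,t'$ with $|t-t'|\le1$ for which the required inequality holds. Give the time $t'$ to $(i',w)$, and the time $t$ to all other vertices with the word $w$. Do this for each $w$.

At the end of the block we have $2^k$ finite measures at mutual distances greater than $(1-2^{-k})c_k$. Their mean $\nu^k$ has $\Delta'(\nu^k)>c_{k+1}$ by \eqref{mean}. Lemma~\ref{equi} now supplies the times on $A_{k+1}$. For the resulting infinite schedule, $\nu^k\to\omega^\tau$, so $\Delta'(\omega^\tau)\ge\lim c_k>0$.

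\medskip
{\bf 3.} \emph{The simplex of $\Gamma$ is a Kantorovich simplex.} We present it as the limit of a standard system, marked by asterisks. Let $I_0=\{0\}$ and $I_l=\{n:2^{l-1}\le n<2^l\}$ for $l\ge1$. Put $\Gamma^*_l=\bigsqcup_{n\in I_l}\Gamma_n$, and project $v\in\Gamma_n\subset\Gamma^*_{l+1}$ to $|I_l|^{-1}\sum_{m\in I_l}p_{n,m}v$. The limit of this system is $\Inv(\Gamma)$, with $\mu^*_l=|I_l|^{-1}\sum_{n\in I_l}\mu_n$.

A finite measure of $\Gamma$ is standard in this system: for large $l$, its $l$th coordinate is carried by copies of one cell, and these copies have the same projection.

Consider $\omega^\tau$ and fix $k$. Let $a$ and $b$ be the maxima of $\tau$ on the first and last levels of block $k$. Call a level $m$ \emph{bad} if $m=\tau(i,w)<\tau(i',w)$ for some $i,i',w$ in this block. There are at most $2^{L_k}$ bad levels, all strictly between $a$ and $b$. Call two vertices in the support of $\omega^\tau_n$ \emph{partners} in each of the following cases: $n\ge b$; or $n\le a$ and they coincide; or $a\le n\le b$ and they have the form $(i,w)^\tau$, $(i',w)^\tau$. These rules agree at $n=a$ and $n=b$.

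If $x,y\in\Gamma_n$ are partners and $m<n$ is not bad, then $p_{n,m}x$ and $p_{n,m}y$ have a coupling concentrated on pairs of partners. Indeed, let $a\le m<n\le b$. The projection of $(i,w)^\tau$ is obtained by appending independent fair letters to $w$ until $\tau(i,w)\le m$. Since $m$ is not bad, this stopping rule does not depend on $i$, and we can use the same letters for $x$ and $y$. The other cases are trivial or follow by passing through the levels $b$ and $a$.

Let $e_l$ be the largest $\rho^*_l$-distance between partners in $\Gamma^*_l$, and let $\beta_l$ be the number of bad levels in $I_l$. Coupling the projections with equal $m$, we get
$$e_{l+1}\le e_l+\beta_l/|I_l|+2^{-l-1}.$$
Let $a\in I_{l_0}$. Then $e_l=\beta_l=0$ for $l<l_0$. Hence, for all $l$,
$$e_l\le(2^{L_k}+1)2^{1-l_0}\le2(2^{L_k}+1)/a\le2(2^{L_k}+1)4^{-L_k}.$$
Once $I_l$ lies beyond $b$, the same coupling shows that the support of $(\omega^\tau)^*_{l+1}$ has diameter at most $e_l+2^{-l-1}$. Thus $\Delta^*(\omega^\tau)\le2(2^{L_k}+1)4^{-L_k}$ for every $k$, and $\omega^\tau$ is standard in this system.
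\end{proof}

\end{document}
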